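\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\fS{\mathfrak{S}}
\newcommand\tr{\operatorname{tr}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand\av[2]{\langle{#1}\rangle_{#2}}
\newcommand\Pin[1]{\mathcal{P}[#1]}

\begin{document}

\title[A regularity problem for stationary processes]
{A regularity problem for stationary processes with continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on M. Izumi's description of perturbations of the shift semigroup
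by half-density functions, we determine the spectral densities of the
continuous time stationary processes that are completely regular, and of
those whose canonical correlations belong to $\ell^p$, $1<p<\infty$.
This answers a problem of Ibragimov and Solev, and describes the strongly
mixing and the absolutely regular Gaussian processes of any finite dimension.
Matrix weights are needed even for scalar processes: the direct analogues of
the Helson--Sarason and Ibragimov--Solev theorems are false.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem of prediction theory is to decide, from the spectral density
of a stationary process, how strongly its distant future depends on its past.
Let $W\neq 0$ be the spectral density of a $d$-dimensional stationary process
with continuous time, that is, an integrable function on $\R$ whose values
are non-negative $d\times d$ matrices.
Let $U_t$ be multiplication by $e^{itx}$ on $\cX=L^2(W)$.
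The past $\cX_-$ and the future $\cX_+$ are the closed spans of the functions
$e^{itx}e$, $e\in\C^d$, with $t\leq 0$ and $t\geq 0$ respectively.
For $t\geq0$ we define $B_t:\cX_+\to\cX_-$ by
$$\inpr{B_tf}{g}=\inpr{U_tf}{g},\quad f\in\cX_+,\ g\in\cX_-.$$
Its singular values are the canonical correlations across a gap of length $t$.
We fix $1<p<\infty$ and consider the following conditions:
\begin{itemize}
\item[(R1)] $\|B_t\|\to0$ as $t\to+\infty$.
\item[(R2)] $B_t$ is compact for some $t$.
\item[(R3)] $B_t$ belongs to the Schatten class $\fS_p$ for some $t$.
\end{itemize}
Condition (R1) is called complete regularity.
For a Gaussian process it is equivalent to strong mixing \cite{KR}, while
(R3) with $p=2$ is equivalent to absolute regularity ($\beta$-mixing)
\cite[Chapter IV]{IR}.

For scalar processes with discrete time these conditions are well understood.
Each of them holds exactly when $W=|\Gamma|^2e^{\psi}$ with $\Gamma$ a
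polynomial and $\psi$ in a suitable space.
The space is VMO for (R1) and (R2), by Helson and Sarason
\cite{HS},\cite{S1}.
For (R3) it is the Besov space $B_p^{1/p}$, by Ibragimov and Solev \cite{IS1}
for $p=2$ and by Peller in general \cite{PK},\cite{P}.
Treil and Volberg \cite{TV2} settled (R1) for vector sequences of full rank.

For continuous time, Ibragimov and Rozanov \cite[Chapters IV and VI]{IR} and
Hayashi \cite{H} found necessary conditions, sufficient conditions, and
complete answers in special classes.
Ibragimov and Solev \cite{IS2} posed the problem of finding counterparts of the
discrete time theorems.
One can restate the conditions in terms of a Hankel operator whose symbol is
the phase of an outer factor of $W$, and for (R1) the argument of \cite{HS}
gives approximate factorizations in which the entire factor changes with the
accuracy.
To our knowledge, a description of (R1) or (R3) by one entire factor and an
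explicit class of weights has been missing even for $d=1$.

We give such a description for every $d$, with no assumption on the rank of $W$.
By a \emph{weight} of size $N$ we mean a measurable function $V$ on $\R$ with
positive definite $N\times N$ values such that $\|V^{\pm1}\|/(1+x^2)$ are
integrable.
With $\Pin{\cdot}$ denoting the Poisson integral on the upper half-plane $\C_+$, we set
$$\Delta_V(z)=\tr\big(\Pin{V}(z)\Pin{V^{-1}}(z)\big)-N.$$
Let $\delta(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_{H.S.}$ be the Riemannian
distance between positive definite matrices.
The conditions on weights are as follows:
\begin{itemize}
\item[(V1)] $\sup_{x}\Delta_V(x+iy)\to0$ as $y\to+0$.
\item[(V2)] $\Delta_V(z)\to0$ as $z$ leaves the compact subsets of $\C_+$.
\item[(V3)] $\displaystyle\iint_{\R^2}
\frac{\delta(V(x),V(y))^p}{|x-y|^2}\,dxdy<\infty$.
\end{itemize}
Our main result (Theorem \ref{main}) says that (R$j$) holds if and only if
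\begin{equation}\label{rep}
W(x)=\Gamma(x)^*V(x)\Gamma(x)\quad\text{for a.e. }x\in\R,
\end{equation}
where $V$ is a weight satisfying (V$j$) and $\Gamma$ is an entire $N\times d$
matrix function of exponential type.
One can take $N=2\operatorname{rank}W$.

For $N=1$, condition (V3) means $\log V\in B_p^{1/p}$, and (V1) is a form of
vanishing mean oscillation of $\log V$.
The discrete time theorems thus suggest that $N=1$ should suffice when $d=1$.
It does not (Theorem \ref{counter}): scalar processes already require
$2\times2$ weights.
In the appendix we also describe (R3) for vector sequences.
The range $p\leq1$ is not treated.

The method comes from Izumi's work \cite{I} on the off-white noises of
Tsirelson \cite{T}.
Izumi showed that if $\{T_t\}$ is a semigroup with $T_t^*S_t=1$, where
$\{S_t\}$ is the shift semigroup, then the two resolvents differ by a rank one
operator.
This operator determines a holomorphic \emph{half-density function} $M$, and
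its size is expressed by $\Pin{|M|^2}/|M|^2-1$.
For outer $M$, the semigroup is given by the projection onto the future along
the past in $L^2(|M|^2)$.
We use this correspondence to produce weights.
The spaces $\cX_-$ and $U_t\cX_+$ need not span $\cX$, so in general there is
no projection to start from.
In Section 5 we enlarge them to complementary invariant subspaces of
$\cX\oplus\cX$, at most doubling the canonical correlations.
The half-density function of the enlarged pair is a matrix function $M$, and
$V=M^*M$ is the weight in \eqref{rep}.
Sections 3 and 4 develop the matrix theory that this requires.

\section{Preliminaries}
The inner product of $L^2(W)$ is $\inpr{f}{g}=\int g^*Wf\,dx$.
We write $\|\cdot\|_{H.S.}$ for the Hilbert--Schmidt norm and $\av{f}{I}$ for
the mean of $f$ over an interval $I$.
The set of dyadic intervals is $\cD$, and $3I$ is the concentric triple of $I$.
The letter $c$ denotes constants that may depend on $N$, $p$ and $V$.
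In every function space, $U_t$ is multiplication by $e^{itx}$ and $Z_z$, for
$z\in\C_+$, is multiplication by $(x-z)/(x-\bar z)$.
We put $Z=Z_i$, so that
\begin{equation}\label{cayley}
Z^{\pm1}=1-2\int_0^\infty e^{-t}U_{\pm t}\,dt.
\end{equation}

Let $N^+$ be the Smirnov class of $\C_+$.
It is an algebra, and $N^+\cap L^q=H^q(\C_+)$.
If $f$ is entire of exponential type at most $\tau$ and
$\log^+|f|/(1+x^2)$ is integrable, then $e^{i\tau z}f\in N^+$.
If moreover $f$ has no zeros in $\overline{\C_+}$, then $e^{iaz}f$ is outer
for some real $a$ (see \cite{G} and \cite[Chapter III]{K}).

Let $V$ be a weight and $G=L^2(V)$.
By the Schwarz inequality, $f\mapsto f/(x\pm i)$ is bounded from $G$ to $L^1$.
Hence
$$G_\pm=\{f\in G;\ f/(x\pm i)\in H^1(\C_\pm)\}$$
are closed subspaces, and $U_{\pm t}G_\pm\subset G_\pm$ for $t\geq0$.
We define $B_t^V:G_+\to G_-$ by the same formula as $B_t$.
Elements of $G_+$ and $G_-$ are tempered distributions with spectrum in
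$[0,\infty)$ and $(-\infty,0]$ respectively.
So $f\in G_+\cap G_-$ is a polynomial with $f/(x+i)\in L^1$, and therefore $f=0$.

We call $V$ \emph{splitting} if $G=G_++G_-$, and then denote by $Q$ the
bounded projection onto $G_+$ along $G_-$.
The Cauchy integral $(2\pi i)^{-1}\int f(y)(y-z)^{-1}dy$, $z\in\C_+$,
reproduces $f\in G_+$ and vanishes for $f\in G_-$.
Thus $Q$ is the Riesz projection
\begin{equation}\label{riesz}
Qf(x)=\frac12f(x)+\frac{1}{2\pi i}\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,dy.
\end{equation}

We use the fact that $\delta$ is a metric \cite[Chapter 6]{B}.
Set
$$\Xi(x,y)=V(x)^{1/2}V(y)^{-1/2}-V(x)^{-1/2}V(y)^{1/2}$$
and $\sigma(x,y)=\|\Xi(x,y)\|_{H.S.}$.
If $e^{\ell_1},\dots,e^{\ell_N}$ are the eigenvalues of $V(x)V(y)^{-1}$, then
$$\sigma(x,y)^2=\tr\big(V(x)V(y)^{-1}+V(y)V(x)^{-1}\big)-2N
=\sum_j4\sinh^2\frac{\ell_j}{2},$$
while $\delta=\delta(V(x),V(y))$ satisfies $\delta^2=\sum_j\ell_j^2$.
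Hence
\begin{equation}\label{sigma}
\delta\leq\sigma(x,y)\leq\delta e^{\delta/2}.
\end{equation}
With $P_z$ the Poisson kernel, we have
\begin{equation}\label{Delta}
2\Delta_V(z)=\iint\sigma(x,y)^2P_z(x)P_z(y)\,dxdy.
\end{equation}
Let $a_V(I)^2$ be the mean of $\sigma^2$ over $I\times I$.
It equals $2\tr(\av{V}{I}\av{V^{-1}}{I})-2N$, and it is at most
$c\Delta_V(x_I+i|I|)$, where $x_I$ is the center of $I$.
Boundedness of $a_V$ is the matrix $A_2$ condition.

\begin{theorem}[Treil--Volberg \cite{TV1}]\label{TV}
Let $V$ be a measurable function with positive definite values and
$\sup_Ia_V(I)<\infty$.
Then the Hilbert transform is bounded on $L^2(V)$, and the functions
$e^*V^{\pm1}e$, $e\in\C^N\setminus\{0\}$, satisfy the scalar $A_2$ condition
uniformly.
\end{theorem}

Such a $V$ is a weight, because scalar $A_2$ weights are integrable against
$dx/(1+x^2)$.
It is splitting, because the two Riesz projections are bounded on $G$ and map
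the dense subspace $G\cap L^2$ into $G_+$ and $G_-$.
The reverse H\"older inequality gives $\gamma>0$ such that
\begin{equation}\label{ainfty}
\int_IV^{-1}dx\leq c\Big(\frac{|I|}{|J|}\Big)^{\gamma}\int_JV^{-1}dx
\quad\text{for all intervals }I\subset J.
\end{equation}

\begin{theorem}[Rochberg--Semmes \cite{RS}]\label{NWO}
For $I\in\cD$, let $f_I$ and $g_I$ be $\C^N$-valued functions supported in
$3I$ such that the means of $\|f_I\|^4$ and $\|g_I\|^4$ over $3I$ are at most
$|I|^{-2}$.
Then
$$\Big\|\sum_I\lambda_I\inpr{\cdot}{f_I}g_I\Big\|_{\fS_p}\leq c\|\lambda\|_{\ell^p},
\qquad \sum_I|\inpr{Af_I}{g_I}|^p\leq c\|A\|_{\fS_p}^p$$
for all finitely supported $\lambda$ and all $A\in\fS_p(L^2(\R,\C^N))$.
The constant depends only on $p$ and $N$.
\end{theorem}

The vector case follows from the scalar one by taking components.
For $\varphi\in L^\infty(\R)$, let $H_\varphi:H^2(\C_+)\to H^2(\C_-)$ be the
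Hankel operator with symbol $\varphi$.

\begin{lemma}\label{hankel}
Let $\varphi\in L^\infty(\R)$ and
$m(z)=\inf_{\alpha\in\C}\Pin{|\varphi-\alpha|^2}(z)$.
\begin{itemize}
\item[$(1)$] If $\sup_xm(x+iy)\to0$ as $y\to+0$, then
$\|H_\varphi U_t\|\to0$ as $t\to+\infty$.
\item[$(2)$] If $m(z)\to0$ as $z$ leaves the compact subsets of $\C_+$, then
$H_\varphi$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $\varphi$ belongs to Sarason's space $\mathrm{VMO}(\R)$ of BMO
functions whose mean oscillation over $I$ tends to $0$ uniformly as $|I|\to0$.
Translation is continuous on this space \cite{S2}, so the Fej\'er means
$\varphi_\tau$ converge to $\varphi$ in BMO.
They have spectrum in $[-\tau,\tau]$, and so for $t\geq\tau$,
$$\|H_\varphi U_t\|=\|H_{\varphi-\varphi_\tau}U_t\|
\leq c\|\varphi-\varphi_\tau\|_{\mathrm{BMO}}.$$

(2) The function $\varphi$, transplanted to the unit circle, is in VMO, and
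Hartman's theorem applies \cite[Chapter 1]{P}.
\end{proof}

\section{Half-density functions}
We first show that a complementary pair of invariant subspaces is the past
and the future of a weight.

\begin{theorem}\label{half}
Let $L^2(\R,\C^N)$ be the direct sum of closed subspaces $\cK_+$ and $\cK_-$
such that $Z^{\pm1}\cK_\pm\subset\cK_\pm$ and $\dim\cK_+/Z\cK_+=N$.
Then there is an $N\times N$ matrix function $M$ such that $V=M^*M$ is a
splitting weight and the unitary $L^2(V)\ni f\mapsto Mf\in L^2(\R,\C^N)$
maps $G_\pm$ onto $\cK_\pm$.
\end{theorem}

\begin{proof}
Let $R_n$ be the projection onto $Z^n\cK_+$ along $Z^n\cK_-$.
As $n$ increases, the ranges decrease and the kernels increase, so
$R_mR_n=R_{\max\{m,n\}}$.
Hence $\Pi=R_0-R_1$ is an idempotent, and $\Pi Z^n\Pi=0$ for $n\neq0$.
It vanishes on $\cK_-$, and its kernel in $\cK_+$ is $Z\cK_+$.
So it has rank $N$, and we can write
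$$\Pi f=q\int r(x)^*f(x)\,dx,$$
where $q$ and $r$ are $N\times N$ matrix functions, each with linearly
independent columns in $L^2(\R,\C^N)$.
The relations for $\Pi Z^n\Pi$ say that $\int Z^nr^*q\,dx$ is the identity
matrix for $n=0$ and is zero otherwise.
By the uniqueness of Fourier coefficients on the circle,
$$r(x)^*q(x)=\frac{1}{\pi(1+x^2)}.$$
Put $M=(x+i)q$.
Then $M^{-1}=\pi(x-i)r^*$, so $V=M^*M$ is a weight.

If $f\in\cK_+$ and $n\geq0$, then $\Pi Z^{n+1}f=0$, which means
$$\int Z^n\frac{M^{-1}f}{x+i}\,dx=0.$$
Hence $M^{-1}f/(x+i)\in H^1(\C_+)$.
If $f\in\cK_-$ and $n\geq0$, then $\Pi Z^{-n}f=0$, and in the same way
$M^{-1}f/(x-i)\in H^1(\C_-)$.
Thus $M^{-1}\cK_\pm\subset G_\pm$.
The two spaces $M^{-1}\cK_\pm$ have sum $G$, and $G_+\cap G_-=\{0\}$, so both
inclusions are equalities.
\end{proof}

\begin{remark}
Suppose that $U_{\pm t}\cK_\pm\subset\cK_\pm$ for $t\geq0$.
Then $S_t=U_t|_{\cK_+}$ and $T_t=(R_0U_{-t}|_{\cK_+})^*$ are semigroups with
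$T_t^*S_t=1$.
By \eqref{cayley}, $\Pi Z$ is a multiple of the commutator of $R_0$ with a
resolvent, and it plays the role of the rank one term in \cite[Lemma 3.1]{I}.
The formula $M=(x+i)q$ is the matrix form of the relation in
\cite[Lemma 3.4]{I}.
Theorem \ref{half} can also be regarded as a version of the factorization
theorem for invertible Toeplitz operators \cite{Si}.
\end{remark}

Now let $V$ be any weight.
By the Wiener--Masani theorem \cite{WM} we have $V=M^*M$, where $M/(z+i)$ has
entries in $H^2(\C_+)$ and $\det M$ is outer.
The entries of $M^{-1}/(z+i)$ are in $N^+\cap L^2=H^2(\C_+)$ as well.
Applying this to $\overline{V}$ and taking complex conjugates, we get a second
factorization $V=L^*L$ with $L^{\pm1}$ antiholomorphic.
Thus $\Pin{M^{\pm1}}(z)=M(z)^{\pm1}$ and $\Pin{L^{\pm1}}(z)=L(z)^{\pm1}$.
The function $\Phi=LM^{-1}$ has unitary values on $\R$.
The first identity in the next proof is the matrix form of
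\cite[Lemma 3.5]{I}; see \cite{TV2} for related estimates on the circle.

\begin{lemma}\label{poisson}
For $z\in\C_+$ and $\Phi_z=L(z)M(z)^{-1}$, we have
$$\Pin{\|\Phi-\Phi_z\|_{H.S.}^2}(z)\leq2\Delta_V(z)\big(1+N+\Delta_V(z)\big).$$
\end{lemma}

\begin{proof}
Since $\Pin{M}(z)=M(z)$,
$$\Pin{\|M(\cdot)M(z)^{-1}-1\|_{H.S.}^2}(z)
=\tr\big(\Pin{V}(z)(M(z)^*M(z))^{-1}\big)-N.$$
The Schwarz inequality for $M^{-1}$ gives
$(M(z)^*M(z))^{-1}\leq\Pin{V^{-1}}(z)$, so the right-hand side is at most
$\Delta_V(z)$.
The same estimate holds for $L$.
As $L(z)^*L(z)\leq\Pin{V}(z)$, we also get
$\|\Phi_z\|_{H.S.}^2\leq N+\Delta_V(z)$.
The statement now follows from
$$\Phi(x)-\Phi_z=\Phi(x)\big(1-M(x)M(z)^{-1}\big)
+\big(L(x)L(z)^{-1}-1\big)\Phi_z.$$
\end{proof}

\begin{cor}\label{suff}
If a weight $V$ satisfies \textup{(V1)}, then $\|B^V_t\|\to0$.
If it satisfies \textup{(V2)}, then $B_0^V$ is compact.
\end{cor}

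\begin{proof}
For $f\in G_+$ we have $Mf\in N^+\cap L^2$, so $M$ maps $G_+$ isometrically
into $H^2(\C_+)$.
Likewise $L$ maps $G_-$ isometrically into $H^2(\C_-)$.
Moreover $\inpr{B_t^Vf}{g}=\inpr{H_\Phi U_tMf}{Lg}$.
By Lemma \ref{poisson}, we can apply Lemma \ref{hankel} to each entry of $\Phi$.
\end{proof}

\section{Splitting weights}
For a splitting weight $V$ we set $C=Q-Q^*$, the adjoint being taken in $G$.
When we speak of integral kernels, we identify $G$ with $L^2(\R,\C^N)$ by
$f\mapsto V^{1/2}f$.

\begin{lemma}\label{kernel}
Let $V$ be a splitting weight.
\begin{itemize}
\item[$(1)$] $B_0^V$ is compact, or belongs to $\fS_p$, if and only if $C$ has
the same property.
\item[$(2)$] For bounded compactly supported $f,g\in L^2(\R,\C^N)$,
$$\inpr{Cf}{g}=\lim_{\varepsilon\to+0}\iint_{|x-y|>\varepsilon}
\frac{g(x)^*\Xi(x,y)f(y)}{2\pi i(y-x)}\,dxdy.$$
\item[$(3)$] $\Delta_V(z)\leq N\|CZ_z-Z_zC\|^2$.
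In particular, $\Delta_V$ is bounded and \eqref{ainfty} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $f\in G_+$ and $g\in G_-$ we have $\inpr{Cf}{g}=\inpr{f}{g}$, so
$B_0^V$ is a compression of $C$.
Conversely, $C=Y-Y^*$ with $Y=(1-Q)^*Q=(1-Q)^*B_0^VQ$.

(2) The functions $V^{\pm1/2}f$ and $V^{\pm1/2}g$ are square integrable.
Apply \eqref{riesz} and the $L^2$ convergence of truncated Hilbert transforms
to $Q$ and $Q^*$.
The two terms $\frac12\inpr{f}{g}$ cancel.

(3) By (2), the operator $C-Z_zCZ_z^{-1}$ has the kernel
$$\frac{\operatorname{Im}z}{\pi}\,\frac{\Xi(x,y)}{(x-\bar z)(y-z)}.$$
Its rank is at most $2N$, and by \eqref{Delta} the square of its
Hilbert--Schmidt norm is $2\Delta_V(z)$.
\end{proof}

\begin{theorem}\label{nec}
Let $V$ be a splitting weight.
If $\|B_t^V\|\to0$, then \textup{(V1)} holds.
If $B_0^V$ is compact, then \textup{(V2)} holds.
\end{theorem}

\begin{proof}
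Let $Q_t=U_tQU_{-t}$ and $D_t=Q_{-t}-Q_t$.
For $t>0$ we have $CQ_t=(1-Q)^*Q_t$ and $C(1-Q_{-t})=-Q^*(1-Q_{-t})$, whence
\begin{equation}\label{band}
\|C-CD_t\|\leq2\|Q\|\|1-Q\|\|B_t^V\|.
\end{equation}
By \eqref{riesz}, $D_t$ acts on $G$ as convolution with $\sin(tx)/(\pi x)$.
Let $z=a+i\eta$ with $0<\eta\leq1$, and let $J=[a-\sqrt\eta,a+\sqrt\eta]$.
Using \eqref{ainfty} and the boundedness of $\Delta_V$, we get
\begin{align*}
\|D_t1_J\|_{H.S.}^2
&=\int_J\int_\R\frac{\sin^2t(x-y)}{\pi^2(x-y)^2}\tr\big(V(x)V(y)^{-1}\big)\,dxdy\\
&\leq c_t\tr\Big(\Pin{V}(a+i)\int_JV^{-1}dy\Big)\leq c_t'\eta^{\gamma/2},
\end{align*}
with constants independent of $a$.
The function $h=|Z_z-1|$ is at most $2$ everywhere and at most $2\sqrt\eta$
outside $J$.
Since $C^*=-C$,
$$\tfrac12\|CZ_z-Z_zC\|\leq\|Ch\|
\leq2\|C-CD_t\|+2\|C\|\big(\|D_t1_J\|+\sqrt\eta\|D_t\|\big).$$
Let $\eta\to0$ and then $t\to\infty$.
By \eqref{band} and Lemma \ref{kernel} (3), we obtain (V1).

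Now assume that $B_0^V$, and hence $C$, is compact.
If $z_n$ leaves the compact subsets of $\C_+$, then a subsequence of
$Z_{z_n}$ converges almost everywhere to a constant.
These operators and their adjoints converge strongly to scalars, so their
commutators with $C$ tend to $0$ in norm.
This gives (V2).
\end{proof}

To treat the Schatten classes we need an estimate of John--Nirenberg type.
For $I\in\cD$, let $o(I)$ be the mean of $\delta(V(x),V(y))$ over $3I\times3I$.

\begin{lemma}\label{JN}
A measurable function $V$ with positive definite values satisfies
\textup{(V3)} if and only if $o\in\ell^p(\cD)$.
In this case there are positive definite matrices $V_I$ such that
$\delta_I(x)=\delta(V(x),V_I)$ satisfies
\begin{equation}\label{moments}
\sum_{I\in\cD}\av{\delta_I^q}{3I}^{p/q}<\infty,\qquad
\sup_{I\in\cD}\av{e^{q\delta_I}}{3I}<\infty
\end{equation}
for all $1\leq q<\infty$.
Moreover, $\sum_{I\in\cD}a_V(3I)^p<\infty$ and $V$ is a splitting weight.
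\end{lemma}

\begin{proof}
The sum $\sum_{I\in\cD}|I|^{-2}1_{3I}(x)1_{3I}(y)$ is comparable to
$|x-y|^{-2}$, so (V3) is equivalent to
\begin{equation}\label{dyadic}
\sum_{I\in\cD}\frac{1}{|I|^2}\iint_{3I\times3I}\delta(V(x),V(y))^p\,dxdy<\infty.
\end{equation}
This implies $o\in\ell^p$ by H\"older's inequality.

Assume $o\in\ell^p$, and choose a value $V_I$ of $V$ with
$\av{\delta_I}{3I}\leq o(I)$.
If $J$ is a half of $I$, averaging the triangle inequality over $3J$ gives
$\delta(V_I,V_J)\leq2o(I)+o(J)$.
Let $p'$ be the conjugate exponent of $p$.
Since $\sum_{J\subset I}|J|^{p'}<\infty$, we have
$\sum_{J\subset I}\int_J\delta_J\,dx\leq3\sum_{J\subset I}|J|o(J)<\infty$.
So for almost every $x$, $\delta_J(x)\to0$ as $J$ shrinks to $x$.
Therefore
$$\delta_I(x)\leq3\sum_{x\in J\subset I}o(J)\quad\text{for a.e. }x\in I.$$
Let $s_n(I)^p$ be the sum of $o(J)^p$ over the dyadic $J\subset I$ of length
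$2^{-n}|I|$.
For $q\geq p$, Minkowski's inequality gives
$$\av{\delta_I^q}{I}^{1/q}\leq3\sum_{n=0}^\infty2^{-n/q}s_n(I).$$
As $\sum_Is_n(I)^p=\|o\|_{\ell^p}^p$ for each $n$, the right-hand side is in
$\ell^p(\cD)$.
As $\sum_ns_n(I)^p\leq\|o\|_{\ell^p}^p$ for each $I$, it is also at most
$cq^{1/p'}$ by H\"older's inequality.
Since $1/p'<1$, summing the exponential series shows that
$\av{e^{q\delta_I}}{I}$ is bounded in $I$ for every $q$.
If $I'$ is a neighbor of $I$ of the same length, averaging over $I$ gives
$\delta(V_I,V_{I'})\leq3o(I)+3o(I')$.
Hence both estimates extend from $I$ to $3I$, which proves \eqref{moments}.

Finally, $\delta(V(x),V(y))\leq\delta_I(x)+\delta_I(y)$.
This gives \eqref{dyadic}, and together with \eqref{sigma} it gives
$a_V(3I)\leq c\av{\delta_I^4}{3I}^{1/4}$.
Every interval lies in some $3I$ of comparable length, so $a_V$ is bounded and
Theorem \ref{TV} applies.
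\end{proof}

For $N=1$ the next theorem goes back to \cite{IS1} and \cite{PK}; see also
\cite{T} and \cite[Section 6]{I}.
Those results concern $\log V$, which is not adequate for matrices
(compare \cite{TV2}).
We use instead the method of \cite{RS} for commutators, normalizing $V$
separately on each interval.

\begin{theorem}\label{schatten}
A weight $V$ satisfies \textup{(V3)} if and only if it is splitting and
$B_0^V\in\fS_p$.
\end{theorem}

\begin{proof}
Assume (V3).
By Lemma \ref{JN}, $V$ is splitting.
Take the polar decomposition $V(x)^{1/2}V_I^{-1/2}=O_I(x)A_I(x)$, with $O_I$
unitary and $A_I$ positive, and put $E_I=A_I-A_I^{-1}$.
Then $V(x)^{-1/2}V_I^{1/2}=O_I(x)A_I(x)^{-1}$, so
\begin{equation}\label{split}
\Xi(x,y)=O_I(x)\big(E_I(x)A_I(y)^{-1}-A_I(x)^{-1}E_I(y)\big)O_I(y)^*.
\end{equation}
We have $\|E_I\|\leq\delta_Ie^{\delta_I/2}$ and $\|A_I^{-1}\|\leq e^{\delta_I/2}$.
By \eqref{moments}, the sequence $\av{\|E_I\|^4}{3I}^{1/4}$ is in $\ell^p$ and
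$\av{\|A_I^{-1}\|^4}{3I}$ is bounded.
For $s\in\R$, let $C_{I,s}$ be the operator with kernel
$$|I|^{-1}1_I(x)e^{is(y-x)/|I|}\Xi(x,y)1_{3I}(y).$$
Formula \eqref{split} writes it as a sum of $2N$ rank one operators of the kind
in Theorem \ref{NWO}, with coefficients in $\ell^p$ that do not depend on $s$.
Hence all finite sums $\sum_IC_{I,s}$ are bounded in $\fS_p$, uniformly in $s$.

Let $\varphi$ be a smooth even function supported in $[-1,1]$ and equal to $1$
on $[-1/2,1/2]$.
Write
$$\frac{\varphi(u)-\varphi(2u)}{2\pi iu}=\int k(s)e^{isu}ds,\qquad k\in L^1(\R).$$
Let $C^{(n)}=\int k(s)\sum_IC_{I,s}\,ds$, the sum being over the dyadic
$I\subset[-2^n,2^n)$ with $2^{-n}\leq|I|\leq2^n$.
For $|x|<2^n$, its kernel is
$$\big(\varphi(2^{-n}(y-x))-\varphi(2^{n+1}(y-x))\big)\frac{\Xi(x,y)}{2\pi i(y-x)}.$$
The sequence $C^{(n)}$ is bounded in $\fS_p$.
A smooth even truncation is an average of sharp ones, so $C^{(n)}\to C$ weakly
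by Lemma \ref{kernel} (2).
Thus $C\in\fS_p$, and so $B_0^V\in\fS_p$.

Conversely, assume that $V$ is splitting and $C\in\fS_p$.
Fix $I\in\cD$, and let $\xi$ be the entry of $\Xi$ with the largest norm in
$L^1(3I\times3I)$.
The functions $\xi(\cdot,y)$ lie in a subspace of $L^1(3I)$ of dimension
$m\leq2N$.
By Auerbach's lemma, this subspace has a basis $u_1,\dots,u_m$ of unit vectors
whose coordinate functionals are given by functions $\psi_j$ with
$|\psi_j|\leq1$.
So $\xi(x,y)=\sum_ju_j(x)v_j(y)$ with $v_j(y)=\int_{3I}\psi_j(x)\xi(x,y)dx$,
and $\|\xi\|_1\leq2N\max_j\|v_j\|_1$.
It follows that there are vector functions $f_I,g_I$, supported in $3I$ and
bounded by $|I|^{-1/2}$, such that
$$\iint_{3I\times3I}\sigma\,dxdy
\leq c|I|\,\Big|\iint g_I(x)^*\Xi(x,y)f_I(y)\,dxdy\Big|.$$
Let $f_I'$ and $g_I'$ be their products with $(x-x_I)/(2|I|)$.
By Lemma \ref{kernel} (2), the last double integral equals
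$4\pi i|I|(\inpr{Cf_I'}{g_I}-\inpr{Cf_I}{g_I'})$.
By \eqref{sigma},
$$o(I)\leq c\big(|\inpr{Cf_I'}{g_I}|+|\inpr{Cf_I}{g_I'}|\big).$$
Theorem \ref{NWO} gives $o\in\ell^p$, and Lemma \ref{JN} gives (V3).
\end{proof}

\section{Dilation}
We return to a spectral density $W$ and the notation of the introduction.

\begin{lemma}\label{outgoing}
\begin{itemize}
\item[$(1)$] \textup{(R2)} implies \textup{(R1)}.
\item[$(2)$] Assume $\|B_T\|<1$ for some $T$.
Then $W$ has constant rank $r$ almost everywhere, and $\{U_t\}$ on $\cX$ is
unitarily equivalent to $\{U_t\}$ on $L^2(\R,\C^r)$.
If $\mathcal{Y}$ is $U_T\cX_+$ or $\cX_-^\perp$, then
$\dim\mathcal{Y}/Z\mathcal{Y}=r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\in\bigcap_sU_s\cX_+$.
The spaces $U_s\cX_-$ increase and have dense union, so
$\|B_tU_{-s}f\|\to\|f\|$ as $s\to+\infty$, for each $t$.

(1) By the Riemann--Lebesgue lemma, $U_{-s}f\to0$ weakly.
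If $B_t$ is compact, we get $f=0$.
So the orthogonal projections $E_s$ onto $U_s\cX_+$ tend to $0$ strongly, and
$\|B_{t+s}\|=\|B_tE_s\|\to0$.

(2) Since $\|B_T\|<1$, we again get $f=0$.
The same argument for $B_T^*$ gives $\bigcap_sU_s\cX_-=\{0\}$.
Hence, for either choice of $\mathcal{Y}$, the spaces $U_s\mathcal{Y}$
decrease, have zero intersection, and have dense union.
By the translation representation theorem \cite[Chapter II]{LP}, there is a
unitary from $\cX$ onto a vector-valued space $L^2(\R)$ that commutes with
$U_t$ and maps $\mathcal{Y}$ onto $H^2(\C_+)$.
The dimension of the space of values is the spectral multiplicity of
$\{U_t\}$, which is $\operatorname{rank}W(x)$ almost everywhere.
\end{proof}

\begin{theorem}\label{dilation}
Assume $\|B_T\|<1$ and let $r=\operatorname{rank}W$.
Then \eqref{rep} holds with a splitting weight $V$ of size $2r$ and an entire
function $\Gamma$ of exponential type.
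Moreover, there are contractions $Y_\pm:G_\pm\to\cX_\pm$ such that
$$B_t^V=2Y_-^*B_{T+t}Y_+,\quad t\geq0.$$
\end{theorem}

\begin{proof}
Put $\cF=U_T\cX_+$ and define closed subspaces of $\cX\oplus\cX$ by
\begin{align*}
\cK_+&=\{f\oplus(f+f');\ f\in\cF,\ f'\in\cX_-^\perp\},\\
\cK_-&=\{(g+g')\oplus g;\ g\in\cX_-,\ g'\in\cF^\perp\}.
\end{align*}
They satisfy $U_{\pm t}\cK_\pm\subset\cK_\pm$ for $t\geq0$, and hence
$Z^{\pm1}\cK_\pm\subset\cK_\pm$ by \eqref{cayley}.
The map $f\oplus f'\mapsto f\oplus(f+f')$ is an isomorphism from
$\cF\oplus\cX_-^\perp$ onto $\cK_+$ that commutes with $Z$.
So $\dim\cK_+/Z\cK_+=2r$ by Lemma \ref{outgoing}.

We claim that $\cX\oplus\cX$ is the direct sum of $\cK_+$ and $\cK_-$.
To decompose $h_1\oplus h_2$ is to find $f\in\cF$ and $g\in\cX_-$ with
$h_1-f-g\perp\cF$ and $h_2-f-g\perp\cX_-$.
Let $P_\cF$ and $P_-$ be the orthogonal projections onto $\cF$ and $\cX_-$,
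and let $A=P_-|_\cF$.
The two conditions read
$$f+A^*g=P_\cF h_1,\qquad Af+g=P_-h_2.$$
As $\|A\|=\|B_T\|<1$, this system has exactly one solution, which proves the claim.

By Lemma \ref{outgoing} and Theorem \ref{half}, there are a splitting weight
$V$ of size $2r$ and a unitary from $\cX\oplus\cX$ onto $L^2(V)$ that commutes
with $U_t$ and maps $\cK_\pm$ onto $G_\pm$.
We identify the two spaces.
For $t\geq0$ and $f,f',g,g'$ as above, we have $U_tf\perp g'$ and
$U_tf'\perp g$.
Therefore
$$\inpr{U_t(f\oplus(f+f'))}{(g+g')\oplus g}=2\inpr{U_tf}{g}.$$
This is the formula for $B_t^V$, with $Y_+(f\oplus(f+f'))=U_{-T}f$ and
$Y_-((g+g')\oplus g)=g$.

Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, regarded as constant
functions in $\cX_+\cap\cX_-$.
Let the $j$-th column of $\Gamma$ be the element of $L^2(V)$ that corresponds
to $(e_j\oplus e_j)/\sqrt2$.
It belongs to $G_-\cap U_{-T}G_+$, so its spectrum lies in $[-T,0]$.
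By the Paley--Wiener--Schwartz theorem it is an entire function of exponential type.
Comparing inner products, we get
$$\int e^{itx}\Gamma^*V\Gamma\,dx=\int e^{itx}W\,dx,\quad t\in\R,$$
which proves \eqref{rep}.
\end{proof}

\begin{remark}
In a spectral representation, $\cK_+$ is the shift invariant subspace that
Ball and Helton \cite{BH} attach to a Nehari problem.
They study it with an indefinite inner product.
We keep the definite one, so that $\cK_-$ and $\cK_+$ become the past and the
future of a larger stationary process.
\end{remark}

\begin{theorem}\label{main}
Let $W\neq0$ be an integrable function on $\R$ whose values are non-negative
$d\times d$ matrices.
Let $1<p<\infty$ and $j\in\{1,2,3\}$.
Then the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $W$ satisfies \textup{(R$j$)}.
\item[$(2)$] $W=\Gamma^*V\Gamma$ almost everywhere, where $V$ is a weight of
some size $N$ satisfying \textup{(V$j$)} and $\Gamma$ is an entire $N\times d$
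matrix function of exponential type.
\end{itemize}
When they hold, $V$ can be chosen splitting and of size $2\operatorname{rank}W$.
\end{theorem}

\begin{proof}
Assume (1).
By Lemma \ref{outgoing} (1) and the relation $B_{t+s}=B_tU_s$, we can choose
$T$ such that $\|B_T\|<1$, with $B_T$ compact if $j=2$ and $B_T\in\fS_p$ if $j=3$.
Take $V$ and $\Gamma$ from Theorem \ref{dilation}.
In the three cases we get, respectively, that $\|B_t^V\|\to0$, that $B_0^V$ is
compact, and that $B_0^V\in\fS_p$.
Theorems \ref{nec} and \ref{schatten} give (V$j$).

Assume (2), and let $\tau$ be a bound for the type of $\Gamma$.
Multiplication by $\Gamma$ is an isometry from $\cX$ into $L^2(V)$.
For $e\in\C^d$ we have $\Gamma e\in L^2(V)$, so $\Gamma e/(x+i)$ is integrable.
Hence $e^{i\tau z}\Gamma e\in N^+$ and $U_\tau\Gamma e\in G_+$.
Similarly $U_{-\tau}\Gamma e\in G_-$.
It follows that $U_{\pm\tau}\Gamma\cX_\pm\subset G_\pm$, and
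$$\inpr{B_{t+2\tau}f}{g}=\inpr{B_t^VU_\tau\Gamma f}{U_{-\tau}\Gamma g},
\quad f\in\cX_+,\ g\in\cX_-.$$
Corollary \ref{suff} and Theorem \ref{schatten} now give (R$j$).
\end{proof}

Together with the results of \cite{KR} and \cite[Chapter IV]{IR} quoted in the
introduction, this yields the following.

\begin{cor}
A stationary Gaussian process with continuous time and spectral density $W$ is
strongly mixing if and only if \eqref{rep} holds with $\Gamma$ entire of
exponential type and $V$ satisfying \textup{(V1)}.
It is absolutely regular if and only if the same holds with
$$\iint_{\R^2}\frac{\|\log(V(x)^{-1/2}V(y)V(x)^{-1/2})\|_{H.S.}^2}{|x-y|^2}
\,dxdy<\infty.$$
\end{cor}

\section{A class of examples}
We show that $N=2$ cannot be replaced by $N=1$ in the scalar case of
Theorem \ref{main}, for $j=1$ and $j=3$.
We make no such claim for $j=2$, where Wolff's factorization of unimodular
functions in $H^\infty+C$ \cite{W} offers a scalar approach.

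For a positive locally integrable function $u$, put $u[j]=\int_j^{j+1}u\,dx$.
Let $\mathbb{E}_ku$ be the function equal to $\av{u}{I}$ on each dyadic
interval $I$ of length $2^{-k}$.
For $\kappa\geq1$ and a sequence $\omega(k)\to0$, let $\cU(\kappa,\omega)$ be
the set of $u$ such that
$$u[j]\leq\kappa(1+|j-l|)^\kappa u[l],\qquad
\int_j^{j+1}|u-\mathbb{E}_ku|\,dx\leq\omega(k)u[j]$$
for all integers $j,l$ and $k\geq0$.
This set is invariant under integer translations and under multiplication by
positive constants.
We write $\cU_n$ for the set with $\kappa=n$ and $\omega(k)=n2^{-k/n}$.
The sets $\cU_n$ increase with $n$.

\begin{lemma}\label{classes}
Let $v$ be a positive function on $\R$ and $u=1/v$.
\begin{itemize}
\item[$(1)$] If $v$ is a weight satisfying \textup{(V1)}, or if
$\log v\in\mathrm{VMO}(\R)$, then $u$ belongs to some $\cU(\kappa,\omega)$.
\item[$(2)$] If $v$ satisfies \textup{(V3)} for some $p$, then $u$ belongs to
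some $\cU_n$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|u(x)-u(y)|=\sqrt{u(x)u(y)}\,\sigma(x,y)$, so the Schwarz inequality gives
\begin{equation}\label{osc}
\int_I|u-\av{u}{I}|\,dx\leq a_v(I)\int_Iu\,dx.
\end{equation}

(1) In both cases $a_v(I)\to0$ uniformly as $|I|\to0$.
For VMO this follows from the John--Nirenberg inequality.
So \eqref{osc} provides $\omega$.
Under (V1), Harnack's inequality shows that $\Pin{u}\Pin{v}$ is bounded on
$\R+i$.
Since $\Pin{v}(l+i)\geq1/(2\pi u[l])$, we get
$$u[j]\leq c(1+|j-l|)^2\Pin{u}(l+i)\leq c(1+|j-l|)^2u[l].$$
If $\log v\in\mathrm{VMO}(\R)$, the John--Nirenberg inequality shows that
$\log u[j]$ differs from the mean of $\log u$ over $[j,j+1]$ by a bounded
amount.
These means at $j$ and $l$ differ by at most $c\log(2+|j-l|)$, which provides
$\kappa$.

(2) Here $\Delta_v$ is bounded, so we obtain $\kappa$ as above.
Let $I$ run over the dyadic subintervals of $[j,j+1)$ of length $2^{-k}$, and
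put $\nu(I)=\int_Iu\,dx/u[j]$.
Then $\sum_I\nu(I)=1$.
By H\"older's inequality, Lemma \ref{JN} and \eqref{ainfty},
$$\sum_Ia_v(I)\nu(I)\leq\Big(\sum_Ia_v(I)^p\Big)^{1/p}\max_I\nu(I)^{1/p}
\leq c2^{-k\gamma/p}.$$
Now \eqref{osc} finishes the proof.
\end{proof}

Let $\phi(z)=\exp(-\sqrt{1-iz})$.
It belongs to $H^\infty(\C_+)$, has no zeros on $\R$, and decays on $\R$
faster than every power.
For $\cU=\cU(\kappa,\omega)$, let $K(\cU)$ be the set of products
$\beta u\phi$, where $u\in\cU$, $u[0]=1$, $|\beta|\leq1$, and $\beta$ is
$1$-Lipschitz.
Set
$$\varepsilon_m(\cU)=\sup\Big\{\Big|\int fZ^mg\,dx\Big|;\
f\in K(\cU),\ g\in H^\infty(\C_+),\ \|g\|_\infty\leq1\Big\}.$$

\begin{lemma}\label{compact}
The set $K(\cU)$ is relatively compact in $L^1(\R)$, and
$\varepsilon_m(\cU)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The first inequality defining $\cU$ makes the tails of the functions in
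$K(\cU)$ uniformly small.
On a bounded interval, the second one approximates $u$ uniformly in $L^1$ by
$\mathbb{E}_ku$, which ranges over a bounded set in a finite dimensional space.
The functions $\beta$ form a compact set for uniform convergence on such an
interval.
This proves relative compactness.
The integral defining $\varepsilon_m$ is bounded by the distance in $L^1$ from
$f$ to $Z^{-m}H^1(\C_+)$.
These subspaces increase and have dense union, so the distance tends to $0$
uniformly on compact sets.
\end{proof}

Choose integers $m_n\geq n$ with $\varepsilon_{m_n}(\cU_n)\leq n^{-3}$, and
integers $x_n\geq2^{n+1}m_n$ with $x_{n+1}\geq2x_n$.
Put
$$F(z)=\frac{\sin z}{z}\prod_{n=1}^\infty\cos^{m_n}\frac{\pi z}{2x_n},\qquad
\theta(z)=\frac{F(z-i)}{F(z+i)}.$$
Then $F$ is a real even entire function with real zeros, and
$|F(z)|\leq e^{2|\operatorname{Im}z|}/|z|$.
Writing $F$ as a product over its zeros, we see that $\theta$ is inner in
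$\C_+$, with a zero of order at least $m_n$ at $x_n+i$.
Define real entire functions $\Gamma_1,\Gamma_2$ by
$F(z\pm i)=\Gamma_1(z)\pm i\Gamma_2(z)$.
Let $\chi(x)=\frac12\max\{1-|x|,0\}$.
For a sequence $0<\eta_n\leq1$ we set
$$b(x)=\sum_{n=1}^\infty\eta_n\big(\chi(x-x_n)+\chi(x+x_n)\big),$$
\begin{equation}\label{w}
w=(1+b)\Gamma_1^2+(1-b)\Gamma_2^2=|F(x+i)|^2(1+b\operatorname{Re}\theta).
\end{equation}
The function $w$ is positive, bounded, continuous, even and integrable.
So it is the spectral density of a real stationary Gaussian process.

\begin{theorem}\label{counter}
Let $w$ be given by \eqref{w}.
In the following, $\Gamma$ is an arbitrary scalar entire function of
exponential type.
\begin{itemize}
\item[$(1)$] If $\eta_n=1$, then $w$ satisfies \textup{(R1)}.
It is not of the form $|\Gamma|^2v$ with $v$ a scalar weight satisfying
\textup{(V1)}, nor with $\log v\in\mathrm{VMO}(\R)$.
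\item[$(2)$] If $\eta_n=n^{-2}$, then $w$ satisfies \textup{(R3)} for every $p>1$.
It is not of the form $|\Gamma|^2v$ with a scalar $v$ satisfying \textup{(V3)}
for any $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Formula \eqref{w} is \eqref{rep} with $V=\operatorname{diag}(1+b,1-b)$.
As $b$ is Lipschitz and $0\leq b\leq1/2$, we have
$\sigma(x,y)\leq c\min\{1,|x-y|\}$, and (V1) follows from \eqref{Delta}.
We also have $\delta(V(x),V(y))\leq c|b(x)-b(y)|$, and
$\iint|\chi(x)-\chi(y)|^p|x-y|^{-2}dxdy<\infty$ for $p>1$.
So if $\sum_n\eta_n<\infty$, Minkowski's inequality gives (V3).
Theorem \ref{main} yields the positive statements.

Suppose that $w=|\Gamma|^2v$ with $v$ as in (1) or (2).
Put $u=1/v$ and take a class $\cU$ containing $u$ from Lemma \ref{classes}.
In both cases $\varepsilon_{m_n}(\cU)/\eta_n\to0$.
The entire function $S(z)=\Gamma(z)\overline{\Gamma(\bar z)}$ has exponential
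type and equals $uw$ on $\R$.
Since $u[j]$ grows at most polynomially, $\log^+S/(1+x^2)$ is integrable by
Jensen's inequality.
As $F(z+i)$ has no zeros in $\overline{\C_+}$, there is $T>0$ such that
$e^{iTz}S(z)/F(z+i)^2\in N^+$.
On $\R$ this function equals
$$e^{iTx}u\Big(\theta+\frac b2+\frac b2\theta^2\Big).$$

Let $u_n=u(\cdot+x_n)/u[x_n]$, $b_n=b(\cdot+x_n)$ and
$\theta_n=\theta(\cdot+x_n)$.
For $s\geq T$, the function
$e^{isx}\phi u_n(2\theta_n+b_n+b_n\theta_n^2)$ belongs to
$N^+\cap L^1=H^1(\C_+)$, so its integral is zero.
The inner functions $\theta_n$ and $\theta_n^2$ are divisible by $Z^{m_n}$.
Therefore
$$\Big|\int e^{isx}\phi u_nb_n\,dx\Big|\leq3\varepsilon_{m_n}(\cU).$$
We have $b_n=\eta_n\chi$ for $|x|\leq2^n-1$, and the integral of $|\phi|u_n$
over the remaining $x$ is $O(2^{-n})$.
Dividing by $\eta_n$, we get
$$\lim_{n\to\infty}\int e^{isx}\phi u_n\chi\,dx=0,\quad s\geq T.$$
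By Lemma \ref{compact}, a subsequence of $u_n$ converges in $L^1(-1,1)$ to a
function $u_\infty$ with $\int_0^1u_\infty\,dx=1$.
The Fourier transform of the compactly supported function $\phi u_\infty\chi$
is entire and vanishes on a half-line.
Hence $\phi u_\infty\chi=0$.
This is a contradiction, because $\phi\chi$ has no zeros in $(0,1)$.
\end{proof}

\section{Appendix}
The same argument describes (R3) for vector sequences of arbitrary rank.
Let $W\neq0$ be an integrable function on the unit circle $\T$ whose values
are non-negative $d\times d$ matrices.
Define $\cX_\pm$ and $B_n$ as in the introduction, with the powers $\zeta^n$
in place of $e^{itx}$.
Since $\zeta^n\cX_+$ has finite codimension in $\cX_+$, the condition
$B_n\in\fS_p$ does not depend on $n$.

\begin{theorem}
Let $1<p<\infty$.
Then $B_0\in\fS_p$ if and only if $W=\Gamma^*V\Gamma$, where $\Gamma$ is an
$N\times d$ matrix polynomial and $V$ is a measurable function on $\T$ with
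positive definite $N\times N$ values such that
$$\iint_{\T^2}\frac{\delta(V(\zeta),V(\zeta'))^p}{|\zeta-\zeta'|^2}
\,|d\zeta||d\zeta'|<\infty.$$
\end{theorem}

\begin{proof}
Substitute $\zeta=(x-i)/(x+i)$.
The double integral becomes the one in (V3).
The map $f\mapsto f(\zeta(x))/(\sqrt\pi(x+i))$ identifies weighted $L^2$
spaces on $\T$ with those on $\R$, and turns multiplication by $\zeta$ into $Z$.
The spaces $G_+$ and $G_-$ then consist of the functions in $L^2(V)$ whose
Fourier coefficients vanish at the negative and at the non-negative integers
respectively.

Assume $B_0\in\fS_p$.
The proof of Lemma \ref{outgoing} holds for integer times, with the Wold
decomposition in place of the translation representation.
So $\|B_T\|<1$ for some integer $T$.
Theorem \ref{half} assumes only invariance under $Z^{\pm1}$, so the proof of
Theorem \ref{dilation} also holds for integer times.
It gives $W=\Gamma^*V\Gamma$, where $V$ is splitting, $B_0^V\in\fS_p$, and the
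columns of $\Gamma$ lie in $G_-\cap\zeta^{-T}G_+$.
Thus $\zeta^T\Gamma$ is a polynomial, and Theorem \ref{schatten} gives the
condition on $V$.

Conversely, let $\Gamma$ have degree at most $n$.
By Lemma \ref{JN} and Theorem \ref{schatten}, $V$ is a weight and
$B_0^V\in\fS_p$.
We have $\Gamma\cX_+\subset G_+$ and $\zeta^{-n-1}\Gamma\cX_-\subset G_-$.
Hence $B_{n+1}$ is unitarily equivalent to a compression of $B_0^V$, and so
it belongs to $\fS_p$.
\end{proof}

\end{document}
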